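\documentclass[]{elsart}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{frontmatter}

\title{Variable-range hopping of interacting vortices in a Bose glass: \\
exponent and amplitude of the creep barrier \\
with all collective processes included}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-current creep barrier of a finite density of flux lines on random columnar defects, allowing any number of lines to move together. In a tight-binding line model we prove that the glassy exponent is $\mu=1/3$ for every repulsion of finite range, however strong. The lower bound on the barrier also holds for the London interaction. When disorder dominates, we bound the amplitude on both sides in terms of one universal constant. Up to corrections of third order in the repulsion, the amplitude is fixed by the slope of the reversible magnetization curve. The single-vortex density of states gives a wrong value at second order.
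\end{abstract}
\end{frontmatter}

\section{Introduction}
Flux lines localized on columnar defects form a Bose glass, in which the barrier against creep diverges at small current density $J$ \cite{blatter,nv}. Nelson and Vinokur \cite{nv} optimized the hop of one line and obtained
\begin{equation}
U(J)\approx 2E_k\,(J_0/J)^{\mu},\qquad \mu=1/3,\qquad J_0\approx 1/(\phi_0\, g\, d^3).
\label{eq:nv}
\end{equation}
Here $E_k$ is the energy of a kink spanning the mean column spacing $d$, and $g$ is the density of pinning energies at the chemical potential. Soret et al.\ \cite{soret} observed this exponent in irradiated Bi-2212. They interpreted it as a sign that disorder outweighs the vortex repulsion, and estimated $g$ from the spread of track radii.

Equation (\ref{eq:nv}) is the analogue of Shklovskii's law for hopping in a strong electric field \cite{shk}. Without interactions, that problem has been related to directed percolation \cite{ns} and simulated \cite{kink}. Rigorous work such as Ref.\ \cite{fag} treats the ohmic Mott law for independent carriers. With interactions, T\"auber and Nelson \cite{tn} computed the single-vortex density of states numerically and inferred effective exponents between $1/2$ and $2/3$. For unscreened repulsion, many-vortex hops have been argued to dominate \cite{fty}. For electrons, the dressing of a carrier by its neighbours \cite{efros} and the return of Mott's law under screening \cite{as} are established heuristic ideas. To our knowledge, Eq.\ (\ref{eq:nv}) has not been derived for interacting lines with collective motion allowed.

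We give such a derivation and identify the quantity that replaces $g$.

\section{Model and method}
\label{sec:model}
Lengths are measured in track diameters. Each site of an $L\times L$ periodic square lattice independently carries a column with probability $n=1/d^2<1$. A column holds at most one vortex. A configuration $\eta$ of straight lines has energy per unit length \cite{nv,tn}
\begin{equation}
H(\eta)=\sum_i u_i\eta_i+\sum_{i<j}V(x_i-x_j)\eta_i\eta_j ,\qquad \eta_i\in\{0,1\}.
\end{equation}
The $u_i$ are independent, with a continuous density $p\le 1/\gamma$. The repulsion $V\ge0$ is even and, unless stated otherwise, vanishes beyond a distance $\lambda\ge1$.

The applied field fixes a chemical potential $\zeta$, and we assume $p(\zeta)>0$. Choose $\delta>0$ so that $p>0$ on $I=[\zeta-\delta,\zeta+\delta]$. With $N$ the number of vortices, let $\bar\eta$ minimize $K=H-\zeta N$, and let $\bar N$ be its vortex number. The \emph{excess} of $\eta$ is $K(\eta)-K(\bar\eta)$.

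The Lorentz force $f=\phi_0J$ acts along the first axis. A horizontal slice of the sample is a pair $\xi=(\eta,X)$, where $X$ is the sum of the first coordinates of the vortices, windings included. Its tilted energy is $G(\xi)=H(\eta)-fX$. Almost surely $G$ has no degeneracies. Let $W(\xi,\xi')$ be the least total length of a set of hops that turns $\xi$ into $\xi'$. This is a metric, and $|X'-X|\le W$.

A configuration of lines is a piecewise constant function $\xi(z)$, periodic in the thickness $L_z$, with energy
\begin{equation}
\mathcal G=\int_0^{L_z} G(\xi(z))\,dz+\kappa\sum_{\rm kinks}W(\xi(z-),\xi(z+)),\qquad \kappa=E_k/d .
\label{eq:lines}
\end{equation}
The second term is the superkink energy of Ref.\ \cite{nv}, applied to any number of lines.

A \emph{process} is any continuous deformation. Continuity means that the total height over which two stages differ tends to zero as the stages approach each other. The \emph{barrier} of a configuration is the infimum of the largest rise in $\mathcal G$ over all processes that end at a lower $\mathcal G$. Kinks can be removed at no cost, because $\mathcal G$ is linear in their positions and merging two of them does not raise it. Only straight states can therefore be metastable.

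\begin{lem}
\label{lem:barrier}
For large $L_z$ the barrier of a straight state $\xi$ is $2\kappa R(\xi)$, where
$R(\xi)=\min\{W(\xi,\xi'):G(\xi')<G(\xi)\}$.
\end{lem}
\begin{pf}
Nucleating and growing a segment of the minimizing $\xi'$ costs at most $2\kappa R(\xi)$.

Conversely, call a slice far if its distance from $\xi$ is at least $R(\xi)$. The other slices are finite in number. Except for $\xi$ itself, they have $G\ge G(\xi)+\Delta$ for some $\Delta>0$. A process that lowers $\mathcal G$ must create far slices, so it has a stage at which they occupy an arbitrarily small height $h>0$.

Let $W_*\ge R(\xi)$ be the largest distance from $\xi$ at that stage. The far slices lower the energy by at most $h(C+fW_*)$, with $C$ fixed by the sample. If $\xi$ is still present, the kinks cost at least $2\kappa W_*$. If it is not, they cost at least $2\kappa(W_*-R(\xi))$, and the remaining slices cost at least $(L_z-h)\Delta>2\kappa R(\xi)$. In both cases the rise is at least $2\kappa W_*-h(C+fW_*)$. Now let $h\to0$.
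\end{pf}

A change of slice with $W\le R<L/2$ is called a \emph{move}. It consists of hops from vacated to newly filled columns, and it is \emph{downhill} if it lowers $G$. A state with no downhill move is \emph{$R$-stable}.

Group the hops of a move by linking those that have endpoints within $\lambda$ of each other. The change of $G$ is additive over the groups. It is therefore enough to test \emph{elementary} moves, which consist of one group. Their diameter is at most $D=(1+\lambda)R$.

A state is \emph{admissible} if $|N-\bar N|\le f^{1/2}L^2$, so that its induction is asymptotically the equilibrium one. We define the creep barrier $U$ as the largest barrier of an admissible straight state in a thick sample. Some state withstands the current against all processes cheaper than $U$, and no state withstands more. The same quantity governs the low-temperature creep of an elastic line \cite{kolton}.

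We take $f\to0$ with $L=\lceil f^{-A}\rceil$ and $A>1/3$, so that the sample is much wider than the hopping length. We write $l=\ln(1/f)$. ``With high probability'' means with probability tending to one. Constants $c,C>0$ do not depend on $f$.

The main tool is the following many-state isolation lemma. Estimates of this type are used in the analysis of algorithms \cite{bv,rt}.

\begin{lem}
\label{lem:iso}
Fix the column positions and a set $Q$ of at most $M$ columns. Consider the event that there are $k$ configurations of excess at most $w$ whose differences from $\bar\eta$, restricted to $Q$, are linearly independent. For any interaction, its probability is at most $(2^{k+1}Mw/\gamma)^k$.
\end{lem}
\begin{pf}
The differences remain independent on some $k$ columns of $Q$. Let $u\in\mathbb R^k$ be the energies of these columns. Let $\sigma_0,\dots,\sigma_k$ be their occupations in $\bar\eta$ and in the $k$ configurations. There are at most $M^k2^{k(k+1)}$ choices of columns and occupations.

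Fix one choice and all the other energies. The minimum of $K$ at given occupation $\sigma$ is $\Phi(\sigma)+u\cdot\sigma$, with $\Phi$ independent of $u$. The event implies
\[
0\le \Phi(\sigma_j)-\Phi(\sigma_0)+u\cdot(\sigma_j-\sigma_0)\le w,\qquad j=1,\dots,k .
\]
The vectors $\sigma_j-\sigma_0$ have a nonzero integer determinant. These inequalities therefore confine $u$ to a volume of at most $w^k$.
\end{pf}

\section{Results and discussion}
\subsection{The creep law}

\begin{thm}
\label{thm:exp}
For any repulsion of finite range and any $A>1/3$, with high probability
\begin{equation}
e^{-C\sqrt{l}}\,f^{-1/3}\le U/\kappa\le C\,l^{1/3}f^{-1/3}.
\end{equation}
Thus $\mu=1/3$. The lower bound is realized by a state reached from $\bar\eta$ by downhill moves. It also holds for exponentially decaying $V$, such as the London interaction.
\end{thm}

To state the amplitude, call column $i$ \emph{active} if
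\[
\zeta-\delta-\textstyle\sum_{j\ne i}V(x_i-x_j)\le u_i\le\zeta+\delta ,
\]
where the sum runs over all other columns. For chemical potentials in $I$, an inactive column has a forced occupation, whatever its neighbours do. Active columns within $\lambda$ of each other are joined into \emph{clusters}. We say that \emph{disorder dominates} if, for some $\delta$, the cluster size has an exponential tail.

A site is active with probability at most
\[
n\min\Big\{{\rm Prob}(u\le\zeta+\delta),\ \big(2\delta+n\textstyle\sum_xV(x)\big)/\gamma\Big\}.
\]
A Peierls count on squares of side $\lambda$ shows that disorder dominates when $\lambda^2$ times this number is below an absolute constant. This covers weak repulsion of any range, and arbitrarily strong repulsion at low field or low dose.

In this regime the ground state is found cluster by cluster. As the chemical potential rises, a cluster jumps at certain \emph{levels} $E$, each time gaining some number $q\ge1$ of vortices. Jumps with $q\ge2$ can occur despite the repulsion, as they do for electrons \cite{rgz}. Let $g_q$ be the density of such levels at $E=\zeta$, per unit area and energy, in the infinite plane. Put
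\begin{equation}
g_*=\sum_q g_q,\qquad \chi=\sum_q q\,g_q=\frac{1}{\phi_0^2}\frac{dB}{dH_a},
\end{equation}
where $B(H_a)$ is the equilibrium induction in the field $H_a$ (SI units). Clearly $g_1\le g_*\le\chi$.

The universal constant comes from a growth model. Take Poisson points of unit intensity in the plane and in time. Start from a unit disc, and add a unit disc around every point that falls in the region covered at its time. Deijfen's shape theorem \cite{deijfen} gives a number $\tau\in(0,\infty)$ with the following property. For any $\alpha>0$, almost surely, the region covered at all large times $s$ lies between the concentric discs of radii $(1\pm\alpha)s/\tau$.

\begin{thm}
\label{thm:amp}
If disorder dominates and $1/3<A<2/5$, then with high probability
\begin{equation}
(1-o(1))\Big(\frac{\tau}{g_*f}\Big)^{1/3}\le\frac{U}{2\kappa}\le(1+o(1))\Big(\frac{\tau}{g_1f}\Big)^{1/3}.
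\end{equation}
The constant satisfies $2/5\le\tau\le3/2$.
\end{thm}

\begin{cor}
\label{cor}
Let $V=vV_0$, with $V_0\neq0$ fixed and $v$ small. In the limit of Theorem \ref{thm:amp},
\begin{equation}
U=2E_k\Big(\frac{J_0}{J}\Big)^{1/3}\big[1+O(v^3)+o(1)\big],\qquad
J_0=\frac{\tau\,\phi_0}{d^3\,dB/dH_a}.
\label{eq:main}
\end{equation}
Replacing $\chi$ by the single-vortex density of states overestimates $U$ by a relative amount of at least $cv^2$.
\end{cor}

\subsection{Arrest of collective avalanches}
We first prove the lower bound of Theorem \ref{thm:exp}. The difficulty is that one hop shifts the neighbouring energies by far more than $fR$, and so may trigger further hops. We show that a long avalanche would require too many low-lying states. Put
\begin{equation}
k=\lceil\sqrt{\ln L}\,\rceil,\qquad s=2^k,\qquad
R=e^{-2k}\Big(\frac{\gamma}{50(1+\lambda)^2f}\Big)^{1/3}.
\label{eq:R}
\end{equation}
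For each site $y$, let $Q_y$ be the disc of radius $2sD$ around it. It contains at most $25s^2D^2$ sites. Let $\mathcal S_y$ be the set of configurations that agree with $\bar\eta$ outside $Q_y$ and have excess at most $sfR$. By Lemma \ref{lem:iso}, the probability that some $\mathcal S_y$ has affine dimension $k$ or more is at most
\[
L^2\big(50(1+\lambda)^2\,16^k fR^3/\gamma\big)^k\le L^2e^{-3k^2}\le 1/L .
\]
Exclude this event. An affine space of dimension $j$ contains at most $2^j$ vectors of zeros and ones. Every $\mathcal S_y$ therefore has fewer than $s$ members.

Starting from $\bar\eta$, perform elementary downhill moves in any order. Link two moves if their supports are within $\lambda$ of each other, and consider the resulting components. Different components do not interact. The moves of any family of components, taken in their original order, thus form a downhill sequence from $\bar\eta$ on their own.

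\emph{Components lying in $Q_y$ contain at most $s-2$ moves in total.} Otherwise, take their first $s-1$ moves. Together with $\bar\eta$ they give $s$ configurations. These are distinct, because $G$ strictly decreases and $X$ changes by less than $L$. Each move raises $K$ by less than $fR$, so all $s$ configurations belong to $\mathcal S_y$. This is a contradiction.

Suppose now that every component has at most $s-1$ moves, and perform a new move touching $y$. All components linked to it lie within $D+(s-1)(D+\lambda)\le2sD$ of $y$. They contain at most $s-2$ moves in total, so the merged component again has at most $s-1$ moves. By induction this bound always holds.

There are at most $L^2$ components, so the relaxation stops. The final state is $R$-stable and has $N=\bar N$. Lemma \ref{lem:barrier} gives $U\ge2\kappa R$. Note that the strength of $V$ does not appear in Eq.\ (\ref{eq:R}).

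For an exponentially decaying $V$, cut the interaction off at $\lambda=l^3$. This changes $R$ only by a power of $l$. It changes every energy by less than $\omega/3$, where $\omega=e^{-l^2}$. By Lemma \ref{lem:iso} with $k=1$, the ground state is unchanged with high probability. It remains to show that each elementary move from the final state raises the truncated $G$ by more than $\omega$.

Suppose one does not. Apply to $\bar\eta$ the components linked to this move, with and without the move itself. This gives two members of some $\mathcal S_y$ whose values of $G$ differ by at most $\omega$.

Since $\mathcal S_y$ has dimension below $k$, some set of at most $k$ columns distinguishes all its members. Fix these columns and their occupations in $\bar\eta$ and in the two members. Then $\bar\eta$ minimizes $K$ at its given occupations. Each member minimizes $K$ at its own occupations among the configurations equal to $\bar\eta$ outside $Q_y$. None of the three constrained minimizers depends on the energies of the chosen columns. The near-degeneracy therefore has probability at most $2\omega/\gamma$. There are $e^{O(l^{3/2})}$ choices of site, columns and occupations, so the total probability tends to zero.

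\subsection{Absence of deeper states}
We next prove the upper bound of Theorem \ref{thm:exp}. A \emph{probe} is a column with no other column within $\lambda$. Its energy is $u_i$ in every state. Sites more than $2\lambda$ apart are probes independently. Chernoff's bound and a union bound then give the following, with high probability:

\begin{quote}
(P) Every square of side $r\le L$ contains at least $cr^2t$ probes with energy in any given subinterval of $I$ of length $t$, provided $r^2t\ge Cl$.
\end{quote}

\begin{lem}
\label{lem:probe}
Assume {\rm(P)} and $f^{-1/4}\le R\le f^{-1/2}$. For small $f$, every admissible $R$-stable state $\eta$ has an empty probe with $u<\zeta+\delta/4$ and a filled probe with $u>\zeta-\delta/4$.
\end{lem}
\begin{pf}
Suppose all probes below $\zeta+\delta/4$ are filled. By (P), the probes then hold at least $cL^2$ more vortices than in $\bar\eta$.

Tile the sample with squares of side between $b$ and $2b$, where $b$ is a large constant. Suppose that the other columns of one square hold $j>0$ fewer vortices than in $\bar\eta$. Replace $\eta$ by $\bar\eta$ on these columns. Take the missing vortices from probes within distance $l$ that have energies above $\zeta+\delta/8$. The total hop length is $O(l)\ll R$.

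Interactions across the boundary of the square amount to at most $Cb$. The optimality of $\bar\eta$ therefore bounds the change of $K$ by $2Cb-j\delta/8$. Stability requires this change to be at least $-fR$, so $j\le C'b/\delta$. The total deficit is at most $C'L^2/(b\delta)$, which is below $cL^2/2$ for large $b$. This contradicts admissibility. The second assertion follows by exchanging vortices and vacancies.
\end{pf}

Take $R=C_1(l/f)^{1/3}$. Tile the sample with squares of side $r\in[R/6,R/5]$, and divide $I$ into bins of length between $fr/6$ and $fr/3$. For large $C_1$, (P) provides a probe in every square and every bin.

Consider a filled probe in an $R$-stable state. Take another probe two or three squares ahead of it along the force, and at most one square sideways. Suppose its energy is at most one bin higher. The hop between them is shorter than $R$, gains work at least $fr$, and costs at most $2fr/3$. The second probe must therefore be filled too.

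Start from the filled probe of Lemma \ref{lem:probe} and iterate around the periodic sample. Every probe below $\zeta+\delta$ is then filled, contrary to the same lemma. No admissible state is $R$-stable, so $U\le2\kappa R$. This completes the proof of Theorem \ref{thm:exp}.

\subsection{The amplitude}
We now prove Theorem \ref{thm:amp} and Corollary \ref{cor}.

\emph{Density of levels.} Put a column at the origin. At chemical potential $E$, compare the two ground states in which it is constrained to be empty or filled. They differ on a connected set $F$ of columns, and by $q\ge0$ in vortex number. They are degenerate when the energy of the column takes a certain value $\theta$, which depends only on the other columns.

A level of charge $q$ depends linearly on each $u_i$ with $i\in F$, with slope $\pm1/q$. Changing variables from $u_i$ to $E$, and sharing each level equally among the columns of $F$, gives
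\begin{equation}
g_j(E)=n\,\big\langle\, p(\theta)\,q\,|F|^{-1}\,{\bf 1}_{q=j}\big\rangle .
\label{eq:palm}
\end{equation}
Almost surely the two states are locally constant in $E$ near $\zeta$, and $\theta$ is continuous. Moreover $q\le|F|$, and $|F|$ has an exponential tail. By dominated convergence, $g_1$, $g_*$ and $\chi$ are finite and continuous at $\zeta$. The probes make $g_1$ positive.

\emph{Reduction to two-level centres.} Put $w=lf^{1/2}$ and $w_*=4l^2w$. With high probability:
\begin{enumerate}
\item[(i)] no cluster has more than $l^2$ columns;
\item[(ii)] no square of side $l^6$ supports two different excitations of $\bar\eta$ with excess at most $w_*$;
\item[(iii)] no excitation has excess below $fl^5$.
\end{enumerate}
The first statement follows from the exponential tail. The other two follow from Lemma \ref{lem:iso} with $k=2$ and $k=1$. Their failure probabilities are at most $L^2f\,l^{O(1)}\to0$.

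Call a state of a cluster \emph{soft} if its excess is at most $w_*$. A cluster has at most two soft states, and clusters with two are at least $l^6/2$ apart. If the two states differ by $q_a\ge1$ vortices, we call the cluster a \emph{centre} $a$, either full or empty.

Define $q_aE_a$ and $q_ax_a$ as the changes of $H$ and of $\sum_i x_i\eta_i$ on filling the centre. The point $x_a$ lies within $O(l^4)$ of the cluster. Filling changes $G$ by $q_ah_a$, where
\[
h_a=E_a-fx_a^{(1)}
\]
is the tilted level. Since $2l^2w<w_*$, the $E_a$ in the window $|E-\zeta|\le2w$ are exactly the ground-state levels in that window.

We use the Chen--Stein theorem \cite[Theorem 2]{agg}. It concerns indicator variables, each independent of those outside its neighbourhood. Their total variation distance from independent Poisson variables with the same means is at most $C(b_1+b_2)$. Here $b_1$ sums the products of the means over neighbouring pairs, and $b_2$ sums the means of the products over distinct neighbours.

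Apply it to the levels in the window of clusters with at most $l^2$ columns, using unit cells and arbitrarily fine energy bins. The range of dependence is $O(l^4)$. Lemma \ref{lem:iso} with $k=2$ gives $b_1+b_2\le L^2w^2l^{O(1)}\to0$.

We may therefore treat the centres in the window as a Poisson process. We spread each one uniformly over its unit cell, at fixed $h_a$. By the continuity argument for Eq.\ (\ref{eq:palm}), the intensity in $(x,h)$ is $(1+o(1))g_*$ for all centres and $(1+o(1))g_1$ for those of unit charge.

Consider chains of centres with decreasing $h$ and steps of length at most $R'$. At intensity $g$, take $R'$ as the unit of length and $-gR'^2h$ as time. These chains are then exactly the chains of the growth model. Advancing a distance $\ell\gg R'$ requires a drop in $h$ of
\begin{equation}
(1+o(1))\,\tau\ell/(gR'^3),
\label{eq:drop}
\end{equation}
while the force supplies $f\ell$.

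\emph{Upper bound.} Fix $\alpha>0$ and let $R=(1+\alpha)(\tau/g_1f)^{1/3}$. Suppose that $\eta$ is admissible and $R$-stable. Put $t=f^{2/3}l^9\gg fR$.

Let $m(x)$ be the lowest energy of an empty probe within $R/4$ of $x$, or $+\infty$ if there is none. Probes in this disc are filled below $m(x)$ and, by stability, empty above $m(x)+t$. By (P), more than $l^2+1$ probes lie within $R/l^3$ of any point, in each subinterval of $I$ of length $t$.

Using a probe near the midpoint of $x$ and $y$, we get
\begin{equation}
m(x)\ge E\ \Longrightarrow\ m(y)\ge E-2t
\qquad\text{if } |x-y|\le R/4,\ (E-t,E)\subset I.
\label{eq:lip}
\end{equation}
Across the whole sample the loss is $O(tL/R)=o(w)$. Lemma \ref{lem:probe} then gives $|m-\zeta|\le\delta/2$ everywhere.

The probes act as a reservoir. Any change of one column or one cluster at $x$ can be completed to a move by exchanging at most $l^2$ vortices with probes. These can be chosen within distance $R/l^3$, with energies within $2t$ of $m(x)$. Stability thus implies:

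\begin{quote}
(E) No such change lowers $H-m(x)N$ by more than $3l^2t$.
\end{quote}

In particular, inactive columns have their forced occupations. Suppose $m>\zeta+w$ somewhere, so that $m>\zeta+w/2$ everywhere. By (E), no cluster holds fewer vortices than in $\bar\eta$. The probes then give $N-\bar N\ge cwL^2$, which is not admissible. The case $m<\zeta-w$ is symmetric. Hence $|m-\zeta|\le w$, and (E) shows that every cluster is in a soft state.

Let $a$ and $b$ be unit centres with $|x_a-x_b|\le R'=R-l^5$ and $h_b<h_a$. If $a$ is full, then so is $b$. Otherwise the transfer from $a$ to $b$, with both internal rearrangements, would be a downhill move. Fullness therefore propagates along chains.

We need Eq.\ (\ref{eq:drop}) as an upper bound with a small failure probability. In the growth model, let $T_j$ be the time needed to cover a unit disc at distance $j$. It is at most a sum of $O(j)$ independent exponential waiting times, for points to fall in a prescribed sequence of small discs. So $T_j$ has an exponential moment and $T_j/j$ is uniformly integrable.

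The shape theorem now gives $\langle T_j\rangle<(1+\alpha/2)\tau j$ for some fixed $j$. By monotone convergence this remains true if only points in a large fixed box are used. Restart the growth from each newly covered disc. The successive times are independent by the strong Markov property, so Cram\'er's bound applies. A chain of unit centres thus advances $L/2+O(R)$ along the force with a drop of at most $fL/[2(1+\alpha)]$, except with probability $e^{-cL/R}$.

This holds simultaneously for the two starting points $x=(0,0)$ and $y=(L/2,0)$, and for all starting energies on a grid of spacing $t$ within $2w-CfL$ of $\zeta$. The chains stay in the window.

By (E) and Eq.\ (\ref{eq:lip}), all unit centres within $R$ of $x$ with $E_a<m(x)-l^3t$ are full. Start a chain just below this energy. It ends on a full centre near $y$, whose level is higher by at least $cfL-O(t)$. Using (E) again,
\[
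m(y)\ge m(x)+cfL-O(l^3t)>m(x),
\]
because $A>1/3$. The same argument from $y$ onwards gives $m(x)>m(y)$. This contradiction proves $U\le2\kappa R$.

\emph{Lower bound.} Let $R=(1-\alpha)(\tau/g_*f)^{1/3}$ and $R'=(1+\alpha/2)R$. Start from $\bar\eta$, in which the full centres are those with $E_a\le\zeta$. Repeatedly fill any centre that lies within $R'$ of a full centre of higher $h$, whatever their charges.

We claim that no level above $\zeta+fL$ gets filled. A chain of added centres starts from a level in $(\zeta-fR',\zeta]$ and then stays above $\zeta$. Suppose it reaches the distance $\ell=L/10$ from its start. At the first such step, $h$ has dropped by at most $f(\ell+R')$. This is smaller than Eq.\ (\ref{eq:drop}) by a fixed factor.

To exclude all such chains at once, cover the sample with a fixed number of discs of radius $\alpha'\ell$, where $\alpha'\ll\alpha$. From the middle of each disc launch a growth process. Start it at a tilted level $C\alpha'f\ell$ above all the possible starting levels in that disc. By the shape theorem, with high probability it covers the disc before any chain starts, and so contains all these chains. By the same theorem, it is still within the radius $(1-\alpha')\ell$ when the allowed drop is exhausted. These processes stay inside the window and do not wrap around the sample.

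No chain therefore reaches the distance $\ell$, and its level rises by at most $f\ell$. This proves the claim. The number of added vortices is $O(l^2fL^3)\ll f^{1/2}L^2$, so the state is admissible.

To check its stability, consider an elementary move. Suppose first that it changes an inactive column, or leaves a cluster in a state that is not soft. This costs at least $w_*$, minus the excess stored in the added centres that it touches. With high probability, every region of diameter $O(R)$ contains only $O(R^2fL)=O(L/R)$ added centres. Each stores at most $l^2fL$. The total is $O(l^2f^{4/3-2A})\ll w_*$, since $A<2/5$. Also $fR\ll w_*$, so the move is not downhill.

Otherwise, the move only switches clusters between their soft states. A switch at constant vortex number raises $G$, by (iii), since its displacement is $O(l^4)$. The hops between clusters decompose into closed loops and into paths from emptied centres $a$ to filled centres $b$. Each such hop has length at least $l^6/2$, whereas crossing a cluster shifts the position by $O(l^4)$. Every path therefore has $|x_a-x_b|\le R'$, and so $h_b\ge h_a$ by construction.

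The centres change $G$ by the sum of $h_b-h_a$ over the paths, which is not negative. The state is thus $R$-stable, and $U\ge2\kappa R$. Letting $\alpha\to0$ gives both bounds of Theorem \ref{thm:amp}.

\emph{Bounds on $\tau$.} A chain that always takes the first point in the forward half disc steps at rate $\pi/2$, with mean advance $4/(3\pi)$. Its speed is $2/3$, so $\tau\le3/2$.

Conversely, weight each chain by $e^{2x^{(1)}}$, where $x$ is its endpoint. The expected total weight of the chains completed by time $s$ is $\sum_j(sZ)^j/j!=e^{sZ}$, with
\[
Z=\int_{|x|\le1}e^{2x^{(1)}}d^2x=\pi I_1(2)<5 .
\]
By Markov's inequality the speed is at most $5/2$, so $\tau\ge2/5$.

\emph{Proof of the corollary.} A jump with $q\ge2$ cannot consist of additions only. Indeed, take $i\in F$ other than the origin. Since $V\ge0$, adding $i$ to the lower state and removing it from the upper state does not raise the sum of their energies. The modified states would also be constrained ground states, which has probability zero.

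Such a jump therefore has at least one removal and three additions, so $|F|\ge4$. Every column of $F$ other than the origin has $\zeta-v\sum_xV_0(x)\le u_i\le\zeta$. Counting connected sets in Eq.\ (\ref{eq:palm}) gives
\[
\chi-g_1\le\frac n\gamma\big\langle|F|\,{\bf 1}_{|F|\ge4}\big\rangle\le\sum_{j\ge4}jC^j(Cv)^{j-1}=O(v^3).
\]
With Theorem \ref{thm:amp}, this proves Eq.\ (\ref{eq:main}).

The single-vortex density of states at $\zeta$ counts the columns that can change occupation at vanishing cost with all the others held fixed. It is the part $g_{\rm sv}$ of Eq.\ (\ref{eq:palm}) with $|F|=1$.

Let $r$ be a longest vector with $V_0(r)>0$. Consider columns at $0$ and $\pm r$, with no others within $\lambda$ of them, and with $\zeta-vV_0(r)<u_{\pm r}<\zeta$. This has probability at least $cv^2$. The jump then replaces the central vortex by the two outer ones, so $q=1$ and $|F|=3$. Hence $g_1-g_{\rm sv}\ge cv^2$, and the upper bound of Theorem \ref{thm:amp} gives the last assertion.

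\subsection{Relation to experiment}
The limiting exponent does not distinguish a disorder-dominated glass from an interaction-dominated one. For a truncated interaction, larger effective exponents of the kind found in Ref.\ \cite{tn} can only describe a crossover. The information on disorder is carried by the amplitude.

Equation (\ref{eq:main}) relates that amplitude to an independent equilibrium measurement. Since $g_*\le\chi$, the expression $2E_k(J_0/J)^{1/3}$ remains an asymptotic lower bound on $U$ whenever disorder dominates. The universal factor $\tau^{1/3}$ lies between $0.73$ and $1.15$.

For $V=0$ the two bounds coincide, and $J_0=\tau/[\phi_0d\,p(\zeta)]$. For Gaussian pinning energies of standard deviation $\sigma_u$, this reads
\begin{equation}
J_0=\frac{\sqrt{2\pi}\,\tau\,\sigma_u}{\phi_0d}\,e^{y^2/2},
\end{equation}
where $y$ is the standard normal quantile of the filling $B/B_\phi$. This replaces the field-independent estimate of Ref.\ \cite{soret}.

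Our results concern Arrhenius barriers in the model (\ref{eq:lines}). That model omits point disorder and interstitial vortices, and we have not computed the prefactor of the resistivity. The upper bound of Theorem \ref{thm:exp} needs a finite range, and its constant grows rapidly with $\lambda/d$. It therefore does not locate the onset of the asymptotic law. The crystals of Ref.\ \cite{soret} have a penetration depth well above $d$, and we do not claim that they satisfy the hypothesis of Theorem \ref{thm:amp}.

\section{Conclusion}
The exponent $\mu=1/3$ survives finite-range repulsion of any strength and all many-vortex processes. When disorder dominates, the amplitude is controlled by the dressed charging levels. For weak repulsion it is given by $dB/dH_a$, up to third-order corrections. The exact contribution of multiply charged centres, and a matching upper bound for the untruncated London interaction, remain open.

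\begin{thebibliography}{00}
\bibitem{blatter} G. Blatter, M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin and V. M. Vinokur, {\em Rev. Mod. Phys.} {\bf 66}, 1125 (1994).

\bibitem{nv} D. R. Nelson and V. M. Vinokur, {\em Phys. Rev.} {\bf B48}, 13060 (1993).

\bibitem{soret} J. C. Soret, L. Ammor, V. Ta Phuoc, R. De Sousa, A. Ruyter, A. Wahl and G. Villard, arXiv:cond-mat/9812338 (1998).

\bibitem{shk} B. I. Shklovskii, {\em Sov. Phys. Semicond.} {\bf 6}, 1964 (1973).

\bibitem{ns} V. L. Nguyen and B. I. Shklovskii, {\em Solid State Commun.} {\bf 38}, 99 (1981).

\bibitem{kink} Y. A. Kinkhabwala, V. A. Sverdlov, A. N. Korotkov and K. K. Likharev, {\em J. Phys.: Condens. Matter} {\bf 18}, 1999 (2006).

\bibitem{fag} A. Faggionato, arXiv:2301.06318 (2023).

\bibitem{tn} U. C. T\"auber and D. R. Nelson, {\em Phys. Rev.} {\bf B52}, 16106 (1995).

\bibitem{fty} M. P. A. Fisher, T. A. Tokuyasu and A. P. Young, {\em Phys. Rev. Lett.} {\bf 66}, 2931 (1991).

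\bibitem{efros} A. L. Efros, {\em J. Phys.} {\bf C9}, 2021 (1976).

\bibitem{as} I. L. Aleiner and B. I. Shklovskii, {\em Phys. Rev.} {\bf B49}, 13721 (1994).

\bibitem{kolton} A. B. Kolton, A. Rosso, T. Giamarchi and W. Krauth, {\em Phys. Rev.} {\bf B79}, 184207 (2009).

\bibitem{bv} R. Beier and B. V\"ocking, {\em SIAM J. Comput.} {\bf 35}, 855 (2006).

\bibitem{rt} H. R\"oglin and S.-H. Teng, Smoothed analysis of multiobjective optimization, in {\em Proc. 50th IEEE Symposium on Foundations of Computer Science} (2009).

\bibitem{rgz} M. E. Raikh, L. I. Glazman and L. E. Zhukov, {\em Phys. Rev. Lett.} {\bf 77}, 1354 (1996).

\bibitem{deijfen} M. Deijfen, {\em Adv. Appl. Probab.} {\bf 35}, 303 (2003); arXiv:1509.06946, Theorem 1.1.

\bibitem{agg} R. Arratia, L. Goldstein and L. Gordon, {\em Ann. Probab.} {\bf 17}, 9 (1989).
\end{thebibliography}
\end{document}
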